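\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=2.8cm,right=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bD}{\overline{\mathcal D}}
\newcommand{\bQ}{\overline{\mathcal Q}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\Z}{\mathbb Z}

\title[Sharp rates in the low Mach number limit]{Sharp convergence rates in the low Mach number limit of viscous and heat conductive flows on the torus}
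\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate of convergence in the low Mach number limit of the Navier--Stokes--Fourier system, with a general pressure law and ill-prepared data, on the torus $\mathbb T^N_a$. Take data in the class of Chen, Gui, Hao and Jiang, and measure the error $\delta\in[0,1]$ derivatives below the critical regularity. Then the incompressible part converges at the rate $\eps$ on every torus. On almost every torus the filtered acoustic part converges at the rate $\eps^\gamma$ for all $\gamma<\frac{2+\delta}{N+2}$, and this fails for $\gamma=\frac{2+\delta}{N+2}$. The known exponents were $\delta$ and at most $\delta/\max\{2N+1,7\}$. We also find the optimal exponent for rougher data, down to the critical regularity, and, for genuinely nonlinear fluids, on rational tori. The data may be large as long as the incompressible flow stays regular.
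\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compressible Navier--Stokes--Fourier system}
Let $N\ge2$ and $d=N/2$. Let $\mathbb T^N_a$ be the torus with periods $2\pi a_1,\dots,2\pi a_N$. Its frequency lattice is $\Lambda=\prod_j a_j^{-1}\Z$. At Mach number $\eps\in(0,1]$, the density $\varrho$, velocity $u$ and temperature $\Theta$ of a viscous heat conducting fluid satisfy
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&\partial_t\varrho+\dv(\varrho u)=0,\\
&\varrho(\partial_tu+u\cdot\nabla u)+\eps^{-2}\nabla p=\dv\mathbb S,\\
&\varrho e_\theta(\partial_t\Theta+u\cdot\nabla\Theta)+\Theta p_\theta\dv u=\dv(\kappa\nabla\Theta)+\eps^2\,\mathbb S:\nabla u,
\end{aligned}\right.
\end{equation}
where $\mathbb S=\mu(\nabla u+\nabla u^T-\frac2N\dv u\,I)+\lambda\dv u\,I$. We assume that $p,e,\mu,\lambda,\kappa$ are smooth functions of $(\varrho,\Theta)$ near a positive constant state $(\rho^\circ,\theta^\circ)$, and that
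\[
p_\rho,\ e_\theta,\ \mu,\ \kappa>0,\qquad\lambda\ge0,\qquad\varrho^2e_\rho=p-\Theta p_\theta .
\]
Put
\[
b=\frac{\Theta p_\theta}{\varrho e_\theta},\qquad c^2=p_\rho+\frac{bp_\theta}{\varrho},\qquad\Gamma=2c^2+(\varrho\,\partial_\varrho+b\,\partial_\Theta)c^2 .
\]
Here $c$ is the sound speed. The condition $\Gamma\neq0$ is the genuine nonlinearity of sound waves, and it holds for polytropic gases. From now on all these coefficients are evaluated at $(\rho^\circ,\theta^\circ)$.

\subsection{Acoustic operator and averaged system}
Write $\varrho=\rho^\circ+\eps\rho$, $\Theta=\theta^\circ+\eps\theta$, $U=U^\eps=(\rho,u,\theta)$ and $v=(u,\theta)$. Then \eqref{NSF} becomes
\begin{equation}\label{NSC}\tag{NSC$^\eps$}
\partial_tU+\eps^{-1}\cA U-\cD U=\cN:=-\cQ(U,U)+\mathcal E,\qquad U|_{t=0}=U_{in},
\end{equation}
where $\cQ$ is symmetric and
\begin{gather*}
\cA U=\begin{pmatrix}\rho^\circ\dv u\\(p_\rho\nabla\rho+p_\theta\nabla\theta)/\rho^\circ\\b\dv u\end{pmatrix},\qquad
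\cD U=\frac1{\rho^\circ}\begin{pmatrix}0\\\mu\Delta u+(\frac{N-2}N\mu+\lambda)\nabla\dv u\\\kappa\Delta\theta/e_\theta\end{pmatrix},\\
\cQ(U,U)=\begin{pmatrix}\dv(\rho u)\\u\cdot\nabla u+(C_1\rho+C_3\theta)\nabla\rho+(C_4\rho+C_2\theta)\nabla\theta\\u\cdot\nabla\theta+(C_6\rho+C_5\theta)\dv u\end{pmatrix}.
\end{gather*}
The pairs $(C_1,C_3)$, $(C_4,C_2)$, $(C_6,C_5)$ are the gradients of $p_\rho/\varrho$, $p_\theta/\varrho$, $b$ with respect to $(\varrho,\Theta)$. The remainder $\mathcal E$ has zero first component, and it is a finite sum of terms
\begin{equation}\label{rem}
\Phi(\eps U)\,U\nabla U,\qquad\Phi(\eps U)\nabla^2v,\qquad\eps\Psi(\eps U)\nabla U\nabla v,
\end{equation}
with $\Phi,\Psi$ smooth and $\Phi(0)=0$.

The entropy gives the scalar product associated with
$\|U\|_{\mathbb H}^2=\int\frac{p_\rho}{\rho^\circ}|\rho|^2+\rho^\circ|u|^2+\frac{\rho^\circ e_\theta}{\theta^\circ}|\theta|^2$.
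For it, $\cA$ is skew-adjoint and $\cD$ is symmetric and nonpositive. At a frequency $k\ne0$, the operator $\cA$ has the eigenvalues $\pm\ii c|k|$, with eigenvectors
\[
H_k^\pm=(\rho^\circ,\pm ck/|k|,b)\,\ee^{\ii k\cdot x},
\]
and the eigenvalue $0$. The mean-free part of its kernel consists of the fields $(-p_\theta\vartheta/p_\rho,\omega,\vartheta)$ with $\dv\omega=0$. We denote by $\cP$ the orthogonal projection on these fields, and by $\cP^\perp$ that on the span of the $H_k^\pm$. We write $\bar f$ for the mean of $f$, and $\underline f=f-\bar f$. For mean-free fields set
\[
\cQ^\eps(f,g)=\ee^{t\cA/\eps}\,\underline{\cQ(\ee^{-t\cA/\eps}f,\ee^{-t\cA/\eps}g)},\qquad\cD^\eps=\ee^{t\cA/\eps}\cD\ee^{-t\cA/\eps},
\]
and let $\bQ$, $\bD$ be their time averages. For mean-free data the averaged system is
\begin{equation}\label{LS}\tag{LS}
\partial_tW-\bD W+\bQ(W,W)=0,\qquad W|_{t=0}=U_{in}.
\end{equation}
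Its component $\cU=\cP W=(-p_\theta\vartheta/p_\rho,\omega,\vartheta)$ solves the incompressible system
\begin{equation}\label{INSF}\tag{INSF}
\partial_t\omega+\Pi(\omega\cdot\nabla\omega)=\frac\mu{\rho^\circ}\Delta\omega,\qquad\partial_t\vartheta+\omega\cdot\nabla\vartheta=\bar\kappa\Delta\vartheta,
\end{equation}
where $\Pi$ is the Leray projection. The acoustic component $V=\cP^\perp W$ solves
\[
\partial_tV-\bar\mu\Delta V+2\bQ(\cU,V)+\bQ(V,V)=0 .
\]
The diffusion coefficients are positive. They are given by
\[
\bar\kappa=\frac{\kappa p_\rho}{\rho^\circ e_\theta c^2},\qquad2\bar\mu=\mu_1+\frac\kappa{\rho^\circ e_\theta}-\bar\kappa,\qquad\mu_1=\frac{(2-2/N)\mu+\lambda}{\rho^\circ}.
\]
We study the two errors
\[
w^\eps=\cP U^\eps-\cU,\qquad z^\eps=\cP^\perp U^\eps-\ee^{-t\cA/\eps}V .
\]

\subsection{Low Mach number limit on the torus}
The rigorous theory goes back to Klainerman and Majda \cite{KM}. On a torus sound waves do not disperse, and ill-prepared data are handled by Schochet's filtering method \cite{Sch}. Gallagher \cite{G} obtained asymptotic expansions for smooth solutions under small divisor conditions. For barotropic viscous flows, the limit and the averaged system were studied by Lions and Masmoudi \cite{LM}, Masmoudi \cite{M} and Danchin \cite{D02}. Jiang and Levermore \cite{JL} developed the averaging of general systems with an entropy.

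The closest work is that of Chen, Gui, Hao and Jiang \cite{CGHJ}. They consider \eqref{NSF} with small data on almost every torus. With a loss of $\delta\in(0,1]$ derivatives, they obtain
\begin{equation}\label{old}
w^\eps=O(\eps^\delta),\qquad z^\eps=O\big(\eps^{\delta/\max\{2N+1+2\tau,\,7\}}\big),\qquad\tau>0 .
\end{equation}
Recently S.~Li and Y.~Li \cite{LL} treated large critical data for a two-fluid model on every torus, on finite time intervals. They build on a frequency decomposition of Fujii \cite{F} and on earlier work of S.~Li. Their acoustic error tends to zero with an unspecified modulus, which they expect can be very slow. We know of no earlier result giving the true rate.

\subsection{Statement of main results}
Let $f_K=\Delta_Kf$, $K=1,2,4,\dots$, be the Littlewood--Paley blocks of $\underline f$. The block $K=1$ collects the lowest nonzero frequencies. Set
\[
\|f\|_{B^s}=|\bar f|+\sum_KK^s\|f_K\|_{L^2},\qquad
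\|f\|_{F^s}=\sum_KK^{s-1}\big(\|f_K\|_{L^\infty_tL^2}+K^2\|f_K\|_{L^1_tL^2}\big),
\]
and $G^s=L^\infty_tH^{s-1}\cap L^2_tH^s$. The norm in which \eqref{old} is stated lies between those of $G^{d-\delta}$ and $F^{d-\delta}$. We prove upper bounds in $F^{d-\delta}$ and lower bounds in $G^{d-\delta}$.

For $0\le r\le1$ put
\[
s_0=d-1+r,\qquad U^\sharp=(U,\eps\nabla\rho),\qquad\|U\|_{r,\eps}=\|U^\sharp\|_{B^{s_0}}+\eps^{1-r}\|U^\sharp\|_{B^d}.
\]
The critical norm $\|\cdot\|_{0,\eps}$ is equivalent to the hybrid norm of \cite{CGHJ}. A family of mean-free data $U_{in}=U_{in}^\eps$ is \emph{admissible} on $[0,T)$, $T\le\infty$, if the following hold.
\begin{itemize}
\item[(H1)] $\sup_\eps\|U_{in}\|_{r,\eps}<\infty$.
\item[(H2)] The solution $\omega$ of \eqref{INSF} with datum $\Pi u_{in}$ exists on $[0,T)$ and is bounded in $L^1(0,T;B^{d+1})$ uniformly in $\eps$.
\item[(H3)] Either $\sup_\eps\|U_{in}\|_{r,\eps}\le\alpha_0$, a small constant, or the family is relatively compact in $B^{d-1}$ and $\eps\|U_{in}^\sharp\|_{B^d}\to0$.
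\end{itemize}
If $r>0$, then (H3) follows from (H1). For small data (H2) holds with $T=\infty$. When the data depend on $\eps$, so do $\cU$ and $V$.

We call the torus \emph{rational} if all ratios $a_i^2/a_j^2$ are rational. For $\nu\in\{2,N\}$ define
\begin{equation}\label{gamma}
\sigma=\min\{1,r+\delta\},\qquad
\gamma_\nu=\min\Big\{r+\delta,\ \frac{1+r+\delta}{\nu+2},\ \frac{N+4r+2\delta}{4\nu+2}\Big\}.
\end{equation}

\begin{theorem}\label{upper}
Let $r,\delta\in[0,1]$ with $r+\delta>0$ and $\delta<N-1$, and let the data be admissible on $[0,T)$. For small $\eps$, system \eqref{NSC} has a unique solution on $[0,T)$ in the space $X^d$ of Section \ref{sec:main}. The following estimates hold on that interval.
\begin{itemize}
\item[(i)] On every torus, $\|w^\eps\|_{F^{d-\delta}}=O(\eps^\sigma)$, $\|\bar U^\eps\|_{L^\infty_t}=O(\eps)$ and $\|z^\eps\|_{F^{d-\delta}}\to0$.
\item[(ii)] For almost every $a$, we have $\|z^\eps\|_{F^{d-\delta}}=O(\eps^\gamma)$ for all $\gamma<\gamma_N$. The value $\gamma=\gamma_N$ is allowed if $r+\delta$ is strictly smaller than the other two entries in \eqref{gamma}.
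\item[(iii)] On a rational torus, $\|z^\eps\|_{F^{d-\delta}}=O(\eps^{\gamma_2})$.
\end{itemize}
\end{theorem}

The norms decrease as $\delta$ increases. Hence in the excluded case $N=2$, $\delta=1$, the same estimates hold with any smaller exponents.

\begin{theorem}\label{lower}
Let $r,\delta\in[0,1]$ with $r+\delta>0$. We say that an exponent $\gamma$ \emph{fails} if some family with $\|U_{in}\|_{r,\eps}\le\alpha_0$ satisfies $\limsup_{\eps\to0}\eps^{-\gamma}\|z^\eps\|_{G^{d-\delta}}=\infty$.
\begin{itemize}
\item[(i)] For almost every $a$, every $\gamma>\gamma_N$ fails. On a rational torus, if $\Gamma\ne0$, every $\gamma>\gamma_2$ fails.
\item[(ii)] If $r=1$, the data in {\rm(i)} can be chosen arbitrarily small and independent of $\eps$. For almost every $a$, the exponent $\gamma_N$ itself then fails for such data.
\item[(iii)] Suppose that for every $n$ there is $\by\in\Z^N$ with $|\by|\ge n$ and $0<|\sum_j\by_j/a_j^2|\le|\by|^{-n}$. Then every $\gamma>0$ fails.
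\end{itemize}
\end{theorem}

The data in the main theorem of \cite{CGHJ} do not depend on $\eps$, and so they belong to $B^{d+1}\times B^d\times B^d$. Such data satisfy (H1) with $r=1$. In that case the minimum defining $\gamma_\nu$ is attained at the second entry, and we obtain the following.

\begin{corollary}
Let $U_{in}\in B^{d+1}\times B^d\times B^d$ be mean-free, of any size, and satisfy {\rm(H2)}. Then $\|w^\eps\|_{F^d}=O(\eps)$ on every torus. For almost every $a$ and every $\delta\in[0,1]$, the estimate $\|z^\eps\|_{G^{d-\delta}}=O(\eps^\gamma)$ holds for all such data if and only if $\gamma<\frac{2+\delta}{N+2}$.
\end{corollary}

\begin{remark}
For $N=3$ and $\delta=1$, the acoustic exponent in \eqref{old} is below $1/7$. The optimal one is $3/5$ on almost every torus, and $3/4$ on the cube if $\Gamma\ne0$. The proof of \eqref{old} uses only the norm with $r=0$. In that larger class the optimal exponents are $5/14$ and $1/2$. We do not decide whether $\gamma_N$ itself is allowed when $r<1$, apart from the case in Theorem \ref{upper}{\rm(ii)}. Nor do we prove optimality on rational tori when $\Gamma=0$.
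\end{remark}

\subsection{Novelties of this paper}
The proof of \eqref{old} bounds every nonzero phase below by the smallest one. We use two further facts. First, at frequency $K$ viscosity leaves only a time $K^{-2}$ for an interaction, so every divisor $|\Omega|$ may be replaced by $\max\{|\Omega|,\eps K^2\}$. Second, few triples have a small divisor, and we count them. Lattice point counting for restricted convolutions was used for rotating fluids by Babin, Mahalov and Nicolaenko \cite{BMN}, and for near resonances by Cheng and Sakellaris \cite{CS}.

The three entries of $\gamma_\nu$ have distinct origins. The first comes from the breakdown of averaging at frequency $1/\eps$. The second comes from a near resonance between two high frequencies and a low one, and the third from one between three high frequencies. The lower bounds are obtained by exhibiting each mechanism in the nonlinear problem.

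\section{Harmonic Analysis Toolbox}

Implicit constants never depend on $\eps$ or on the length of the time interval. Let $\|f\|_{B^s_\infty}=|\bar f|+\sup_KK^s\|f_K\|_{L^2}$. We use the following standard estimates; see \cite[Chapter 2]{BCD} and, for the torus, \cite{D02}.

\begin{lemma}\label{tools}
Let $\Phi$ be smooth near $0$ with $\Phi(0)=0$. Then
\begin{align*}
\|fg\|_{B^{s_1+s_2-d}}&\lesssim\|f\|_{B^{s_1}}\|g\|_{B^{s_2}},&&s_1,s_2\le d,\ s_1+s_2>0,\\
\|fg\|_{B^s_\infty}&\lesssim\|f\|_{B^s_\infty}\|g\|_{B^d},&&-d\le s<d,\\
\|\Phi(f)\|_{B^s}&\lesssim\|f\|_{B^s},&&s>0,\ \|f\|_{L^\infty}\text{ small},\\
\sum_KK^s\|[\Delta_K,u\cdot\nabla]f\|_{L^2}&\lesssim\|\nabla u\|_{B^d}\|f\|_{B^s},&&-d<s\le d .
\end{align*}
\end{lemma}

A \emph{weight} is a positive sequence $\phi$ with $2^{d-1}\le\phi_{2K}/\phi_K\le2^d$. We define $B^\phi$ by replacing $K^s$ with $\phi_K$, and $|\bar f|$ with $\phi_1|\bar f|$. An estimate that is linear in $f$ and holds for $s=d-1$ and $s=d$ also holds in $B^\phi$, uniformly in $\phi$: apply it to each block of $f$.

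All our spatial norms depend only on the moduli of the Fourier coefficients. Hence, if $B$ is a bilinear Fourier multiplier with symbol $O(|k|+|l|)$, such as $\cQ^\eps$ or $\bQ$, then
\begin{align}
\|B(f,g)\|_{B^s}&\lesssim\|f\|_{B^s}\|g\|_{B^{d+1}}+\|f\|_{B^{s+1}}\|g\|_{B^d},\qquad-d<s\le d,\label{bil}\\
\|B(f,f)\|_{B^\phi}&\lesssim\|f\|_{B^\phi}\|f\|_{B^{d+1}}.\label{tame}
\end{align}
Estimate \eqref{bil} also holds with $B^s_\infty,B^{s+1}_\infty$ in place of $B^s,B^{s+1}$, for $-d\le s<d$.

Let $\cI f(t)=\int_0^t\ee^{(t-t')\bD}f(t')\,dt'$. For mean-free $f$,
\begin{equation}\label{heat}
\|(\cI f)_K\|_{L^\infty L^2}+K^2\|(\cI f)_K\|_{L^1L^2}\lesssim\|f_K\|_{L^1L^2}.
\end{equation}
Combine \eqref{bil} and \eqref{heat} with $\|Z\|_{B^{s+1}}^2\lesssim\|Z\|_{B^s}\|Z\|_{B^{s+2}}$, Young's inequality and Gronwall's lemma. For $Z\in F^{s+1}$ and $-d<s\le d$ this gives
\begin{equation}\label{gron}
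Z=\cI B(Z,g)+\mathcal R\quad\Longrightarrow\quad\|Z\|_{F^{s+1}}\le C\ee^{C\|g\|_{F^d}^2}\|\mathcal R\|_{F^{s+1}}.
\end{equation}

\section{Proof of Main Theorem}\label{sec:main}

We prove Theorem \ref{upper} in five steps. The propositions stated in the first three are proved in later sections. Define
\begin{gather*}
[f]_K=\|f_K\|_{L^\infty L^2}+K^2\|f_K\|_{L^1L^2}+\|\partial_tf_K\|_{L^1L^2},\qquad\|f\|_{Y^\phi}=\sum_K\phi_K[f]_K,\\
\|U\|_{X^\phi}=\phi_1\|\bar U\|_{L^\infty}+\sum_K\phi_K\Big(\|U_K^\sharp\|_{L^\infty L^2}+\min\{K,\eps^{-1}\}^2\|U_K^\sharp\|_{L^1L^2}+K^2\|v_K\|_{L^1L^2}\Big).
\end{gather*}
We write $X^s$, $Y^s$ when $\phi_K=K^s$. Elements of these spaces are taken continuous in time. Directly from the definition,
\begin{equation}\label{high}
\Big\|\sum_{K>1/\eps}U_K\Big\|_{F^d}\lesssim\eps\|U\|_{X^d},\qquad\|\underline U\|_{F^d}\lesssim\|U\|_{X^{d-1}}+\eps\|U\|_{X^d}.
\end{equation}

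\subsection*{First Step. Averaging estimates}
Set $\cS(f,g)=\cI(\cQ^\eps-\bQ)(f,g)$.

\begin{proposition}\label{avg}
Let $r,\delta$ be as in Theorem \ref{upper}. Uniformly for $f,g$ in the unit ball of $Y^{s_0}$, and on every torus,
\[
\|\cI(\cD^\eps-\bD)f\|_{F^{d-\delta}}+\|\cP\cS(f,g)\|_{F^{d-\delta}}\lesssim\eps^\sigma,\qquad\|\cS(f,g)\|_{F^{d-\delta}}\to0 .
\]
For the tori and exponents $\gamma$ of Theorem \ref{upper}{\rm(ii)} and {\rm(iii)}, we have $\|\cS(f,g)\|_{F^{d-\delta}}\lesssim\eps^\gamma$. Moreover $\cP\bQ(f,g)=\cP\bQ(\cP f,\cP g)$.
\end{proposition}

\subsection*{Second Step. A priori estimate}
\begin{proposition}\label{apriori}
There are $c_0,c_1>0$ with the following properties. If $U$ solves \eqref{NSC} on some time interval, with
\begin{equation}\label{boot}
\|\nabla U\|_{L^1B^d}\le M,\qquad\eps\|U\|_{X^d}\le c_0,
\end{equation}
then for every weight $\phi$
\[
\|U\|_{X^\phi}\le C\ee^{CM}\|U_{in}^\sharp\|_{B^\phi},\qquad\|\cN\|_{L^1B^\phi}\le C\big(M+\eps\|U\|_{X^d}\big)\|U\|_{X^\phi}.
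\]
Any datum with $\eps\|U_{in}^\sharp\|_{B^d}\le c_1$ generates a unique local solution in $X^d$, for a time depending only on $\eps$.
\end{proposition}

\subsection*{Third Step. The limit system}
\begin{proposition}\label{limit}
Under {\rm(H1)} and {\rm(H2)}, system \eqref{LS} has a unique solution in $F^d$ on $[0,T)$. For every weight, $\|W\|_{Y^\phi}\le C\|U_{in}\|_{B^\phi}$, where $C$ depends only on the bounds in {\rm(H1)} and {\rm(H2)}.
\end{proposition}

\subsection*{Fourth Step. The error estimate}
We work on an interval $[0,T')$, $T'\le T$, on which \eqref{boot} holds. Constants may now depend on $M$ and on the bounds in (H1), (H2). Proposition \ref{apriori} gives
\begin{equation}\label{bounds}
\|U\|_{X^{s_0}}+\eps^{1-r}\|U\|_{X^d}+\|\cN\|_{L^1B^{s_0}}\le C .
\end{equation}
The means of $\varrho$, $\varrho u$ and $\varrho e+\frac12\eps^2\varrho|u|^2$ are conserved, and $\bar U_{in}=0$. Taylor expansion therefore yields $|\bar U|\lesssim\eps\|U\|_{L^\infty L^2}^2\lesssim\eps$.

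Let $\delta_1=\sigma-r=\min\{\delta,1-r\}$. Since $\eps K^{d-\delta_1}\le\eps^\sigma(K^{s_0}+\eps^{1-r}K^d)$, we have $\eps\|U\|_{L^\infty B^{d-\delta_1}}\lesssim\eps^\sigma$. Apply Lemma \ref{tools} to the terms \eqref{rem}, noting that $\delta_1<N-1$. This gives
\[
\|\mathcal E\|_{L^1B^{d-1-\delta_1}}\lesssim\eps\|U\|_{L^\infty B^{d-\delta_1}}\big(\|U\nabla U\|_{L^1B^{d-1}}+\|\nabla v\|_{L^1B^d}\big)\lesssim\eps^\sigma .
\]

Put $W^\eps=\ee^{t\cA/\eps}\underline U$. Write $W^\eps=W^\ell+W^h$, where $W^\ell$ is the sum of the blocks with $K\le1/\eps$. Since $\partial_tW^\eps=\ee^{t\cA/\eps}(\cD U+\underline{\cN})$, estimates \eqref{high} and \eqref{bounds} show that
\begin{equation}\label{split}
\|W^\ell\|_{Y^{s_0}}+\|W^\eps\|_{F^d}\lesssim1,\qquad\|W^h\|_{F^{d-\delta}}\lesssim\eps^{r+\delta}.
\end{equation}
The difference $Z=W^\eps-W=w^\eps+\ee^{t\cA/\eps}z^\eps$ satisfies
\begin{gather}
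Z=-\cI\big[\cQ^\eps(W^\eps,W^\eps)-\bQ(W,W)\big]+\mathcal R,\label{Z}\\
\mathcal R=\cI(\cD^\eps-\bD)W^\eps+\cI\ee^{t\cA/\eps}\big(\underline{\mathcal E}-2\cQ(\bar U,\underline U)\big).\notag
\end{gather}
Use Proposition \ref{avg} for $W^\ell$, and \eqref{heat} for $W^h$ and for the last term. We get $\|\mathcal R\|_{F^{d-\delta}}\lesssim\eps^\sigma$.

By \eqref{bil} and \eqref{split}, the term $\cS(W^h,W^\eps+W^\ell)$ is also $O(\eps^\sigma)$ in $F^{d-\delta}$. Hence
\[
Z=-\cI\bQ(Z,W^\eps+W)-\cS(W^\ell,W^\ell)+\mathcal R',\qquad\|\mathcal R'\|_{F^{d-\delta}}\lesssim\eps^\sigma .
\]
Now \eqref{gron} and Proposition \ref{avg} give the asserted bounds for $z^\eps$ on $[0,T')$. Applying $\cP$, we obtain
\[
w^\eps=-\cI\cP\bQ\big(w^\eps,\cP(W^\eps+W)\big)-\cP\cS(W^\ell,W^\ell)+\cP\mathcal R' .
\]
The slower acoustic error does not enter this equation, and \eqref{gron} gives $\|w^\eps\|_{F^{d-\delta}}\lesssim\eps^\sigma$.

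\subsection*{Fifth Step. Continuation}
It remains to improve \eqref{boot}, uniformly in $T'$. Local existence and continuity then extend the solution to $[0,T)$.

For small data take $M=1$. By Proposition \ref{apriori} and \eqref{high}, both quantities in \eqref{boot} are $O(\alpha_0)$, which suffices.

Under the second alternative of (H3), choose $M$ with $\|\nabla\ee^{-t\cA/\eps}W\|_{L^1B^d}\le M-1$ for all $\eps$. First, $\eps\|U\|_{X^d}\le C\ee^{CM}\eps\|U_{in}^\sharp\|_{B^d}\to0$. Next, take $\phi_K=K^{d-1}\min\{1,K/K_0\}$ with $K_0$ dyadic. We estimate the blocks $K\ge K_0$ of $Z$ by Propositions \ref{apriori} and \ref{limit} and by \eqref{high}. This gives
\[
\|Z\|_{F^d}\le K_0^{1/2}\|Z\|_{F^{d-1/2}}+C\big(\|U_{in}\|_{B^\phi}+\eps\|U_{in}^\sharp\|_{B^d}\big).
\]
By compactness, $\|U_{in}\|_{B^\phi}\to0$ as $K_0\to\infty$, uniformly in $\eps$. For fixed $K_0$, the first term tends to zero by the fourth step with $(r,\delta)=(0,\frac12)$. Thus $\|Z\|_{F^d}\to0$, and $\|\nabla U\|_{L^1B^d}\le M-\frac12$ for small $\eps$. This proves Theorem \ref{upper}. \qed

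\section{Estimates of the oscillating terms}

Decompose the two inputs and the output of $\cQ^\eps$ along the eigenspaces of $\cA$. Then
\[
\cQ^\eps(f,g)=\sum_{k+l=m}\ \sum_{\iota\in\{0,\pm1\}^3}\ee^{\ii t\Omega/\eps}\,q\,[\hat f_k,\hat g_l]\,\ee^{\ii m\cdot x},\qquad\Omega=c\,(\iota_3|m|-\iota_1|k|-\iota_2|l|),
\]
where $k,l,m\in\Lambda\setminus\{0\}$ and $q=q_\iota(k,l)$ is a bilinear map. The terms with $\Omega=0$ make up $\bQ$. The cancellation in the next lemma for $\iota_3=0$ was observed in \cite{CGHJ}.

\begin{lemma}\label{symbol}
We have $|q|\lesssim|k|+|l|$ and $|q|\lesssim|m|+|\Omega|$. If $\iota_3=0$ and $\iota_1\iota_2\ne0$, then $|q|\lesssim|\Omega|$.
\end{lemma}

\begin{proof}
The first bound is clear. If $\iota_1=\iota_2=0$, the quadratic term is in divergence form, because $\dv\omega=0$ and $\rho$ is a multiple of $\vartheta$. Thus $|q|\lesssim|m|$. If exactly one input is acoustic, say the first, then $c|k|\le|\Omega|+c|m|$ and $|l|\le|k|+|m|$.

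Finally, an acoustic field has the form $V=(\rho^\circ\pi,\mathsf v,b\pi)$ with $\mathsf v$ a gradient, and
\begin{equation}\label{QVV}
\cQ(V,V)=\Big(\rho^\circ\dv(\pi\mathsf v),\ \tfrac12\nabla(|\mathsf v|^2+C'\pi^2),\ b\dv(\pi\mathsf v)\Big)+C''(0,0,\pi\dv\mathsf v).
\end{equation}
Here $C'=C_1(\rho^\circ)^2+C_2b^2+(C_3+C_4)\rho^\circ b$ and $C''=C_5b+C_6\rho^\circ-b$. The first term is acoustic and has symbol $O(|m|)$. The symmetrized symbol of the second is a constant multiple of $\iota_1|k|+\iota_2|l|=\iota_3|m|-\Omega/c$.
\end{proof}

If $\iota_3=0$ and exactly one input is acoustic, then $\Omega\ne0$. Together with the lemma, this proves $\cP\bQ(f,g)=\cP\bQ(\cP f,\cP g)$.

We also record a consequence of \eqref{QVV}. Let $V=(\rho^\circ,c\xi,b)\,\pi(\xi\cdot x)$ with $|\xi|=1$. The component of $\cQ(V,V)$ along $(\rho^\circ,c\xi,b)$ is
\begin{equation}\label{burgers}
\frac1{4c}\Big(3c^2+C'+\frac{p_\theta}{\rho^\circ}C''\Big)(\pi^2)'=\frac\Gamma{4c}(\pi^2)' .
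\end{equation}
The equality follows by applying $\varrho\partial_\varrho+b\partial_\Theta$ to $c^2=\varrho\,(p_\rho/\varrho)+b\,(p_\theta/\varrho)$.

Now fix $\iota$ and restrict $|k|,|l|,|m|$ to dyadic shells of sizes $K_1,K_2,K_3$. Sharp cutoffs define equivalent norms. Let $K$ be the largest of the three sizes and $L$ the smallest. Let $B$ be the part of $\cQ^\eps-\bQ$ in this block.

\begin{lemma}\label{block}
Let $\mathfrak n$ be the norm of the convolution $\ell^2\times\ell^2\to\ell^2$ with kernel $|q|\min\{1,\eps K^2/|\Omega|\}$, restricted to the triples of the block with $\Omega\ne0$. Then
\[
\|\cI B(f,g)\|_{L^\infty L^2}+K_3^2\|\cI B(f,g)\|_{L^1L^2}\lesssim K^{-2}\,\mathfrak n\,[f]_{K_1}[g]_{K_2}.
\]
\end{lemma}

\begin{proof}
Since $\max\{K_1,K_2\}\gtrsim K$,
\begin{equation}\label{time}
\int\|f_{K_1}\|_{L^2}\|g_{K_2}\|_{L^2}\,dt\lesssim K^{-2}[f]_{K_1}[g]_{K_2}.
\end{equation}
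With \eqref{heat}, this handles the terms with $|\Omega|\le\eps K^2$. For the others, let $\tilde B$ be obtained by multiplying the symbol by $\eps/(\ii\Omega)$. Its norm on $L^2\times L^2$ is $O(K^{-2}\mathfrak n)$. Integration by parts shows that these terms contribute
\[
\tilde B(f,g)(t)-\ee^{t\bD}\tilde B(f,g)(0)+\cI\big[\bD\tilde B(f,g)-\tilde B(\partial_tf,g)-\tilde B(f,\partial_tg)\big].
\]
Each summand is bounded as claimed, by \eqref{heat}, \eqref{time} and $K_3\le K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{avg}]
The operator $\cD^\eps-\bD$ has symbols $O(|k|^2)$ and phases at least $c|k|$. Argue as in Lemma \ref{block} if $\eps K\le1$, and use \eqref{heat} otherwise. The block $K$ of $\cI(\cD^\eps-\bD)f$ is then bounded by $C\min\{1,\eps K\}[f]_K$. Since $\min\{1,\eps K\}\le\eps^\sigma K^{r+\delta}$, the linear estimate follows.

For the bilinear estimates put $\varpi=K_3^{d-1-\delta}K^{-2}(K_1K_2)^{-s_0}$. By Lemma \ref{block}, a bound $O(\eps^\gamma)$ follows from
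\begin{equation}\label{goal}
\varpi\,\mathfrak n\lesssim\eps^\gamma(K_3/K)^{N-1-\delta},
\end{equation}
because the right-hand side is summable over $K_3\lesssim\max\{K_1,K_2\}$. Either $K_3\sim K$ and $K_1K_2\sim KL$, or $K_1\sim K_2\sim K$ and $K_3\sim L$. In both cases a direct computation gives
\begin{align}
\varpi\,KL^d&\lesssim K^{-2r-\delta}(K_3/K)^{N-1-\delta},\label{I}\\
\varpi\,K_3\,K^{1+r+\delta}L^{s_0}&\lesssim(K_3/K)^{N-1-\delta}.\label{II}
\end{align}

We use the following consequence of the Cauchy--Schwarz inequality. Fix one of the three positions in a set of triples. If each frequency occurs in that position at most $n$ times, the convolution restricted to the set has norm at most $n^{1/2}$. For a whole block the norm is therefore $O(L^d)$.

In particular $\mathfrak n\lesssim KL^d$. By \eqref{I}, the blocks with $K>K_0$ contribute $O(K_0^{-2r-\delta})$. The other blocks contain finitely many nonzero phases, so they contribute at most $C(K_0)\eps$. This proves $\|\cS(f,g)\|_{F^{d-\delta}}\to0$.

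By Lemma \ref{symbol}, the kernel is at most a constant times
\begin{equation}\label{kernel}
K\min\{1,\eps K\}+K_3\min\{1,\eps K^2/|\Omega|\}.
\end{equation}
The second term is absent if $\iota_3=0$ and $\iota_1\iota_2\ne0$. By \eqref{I}, the first term satisfies \eqref{goal} with $\gamma=\sigma$.

Call a triple \emph{near resonant} if $0<|\Omega|<\frac c2\min\{|k|,|l|,|m|\}$. On the other triples, $\min\{1,\eps K^2/|\Omega|\}\lesssim(\eps K^2/L)^\sigma$. This kernel has norm at most
\[
C\eps^\sigma K^{2\sigma}L^{d-\sigma}\le C\eps^\sigma K^{1+r+\delta}L^{s_0}.
\]
The inequality follows by checking $L=1$ and $L=K$, using $2\sigma\le1+r+\delta$ and $\sigma\le2r+\delta$. By \eqref{II}, these triples also satisfy \eqref{goal} with $\gamma=\sigma$. If $\iota_3=0$, near resonance requires $\iota_1\iota_2\ne0$. So the estimate for $\cP\cS$ is proved.

There remain the near resonant triples with $\iota_3\neq0$. For $0<h\lesssim L$ define
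\begin{align*}
n_2(h)&=\sup_{|k|\sim K}\#\big\{l\in\Lambda:\ |l|\lesssim L,\ 0<\big||k+l|-|k|\big|\le\min\{h,|k|/2\}\big\},\\
n_3(h)&=\sup_{|k|\sim K}\#\big\{l\in\Lambda:\ |l|\lesssim L,\ 0<|k\wedge l|\lesssim K(Lh)^{1/2}\big\}.
\end{align*}
Consider the near resonant triples with $|\Omega|\le ch$. If one input is not acoustic, the two acoustic frequencies have size $K$ and the third has size $L$. Once an acoustic frequency is fixed, there are at most $n_2(h)$ such triples.

If all three modes are acoustic, let $\ell_1\le\ell_2\le\ell_3$ be their lengths. Then $|\Omega|/c$ is one of the four factors in Heron's formula
\[
4|k\wedge l|^2=(\ell_1+\ell_2+\ell_3)(-\ell_1+\ell_2+\ell_3)(\ell_1-\ell_2+\ell_3)(\ell_1+\ell_2-\ell_3).
\]
The first three factors are at least $\ell_1$, so it is the last one. Hence $0<|k\wedge l|^2\lesssim K^2Lh$. Once a frequency of size $K$ is fixed, there are at most $n_3(h)$ such triples.

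Proposition \ref{count} below bounds $n_2^{1/2}$ and $n_3^{1/2}$ by $Ch^\gamma K^{1+r+\delta-2\gamma}L^{s_0}$. Near resonant triples have $|\Omega|\lesssim L$, so this bounds the norm of the restricted convolution for every $h>0$. Decompose according to $|\Omega|\le\eps K^2$ and $|\Omega|\sim2^j\eps K^2$, $j\ge1$. Since $\gamma<1$, the kernel $\min\{1,\eps K^2/|\Omega|\}$ has norm at most
\[
C\sum_{j\ge0}2^{-j}(2^j\eps K^2)^\gamma K^{1+r+\delta-2\gamma}L^{s_0}\lesssim\eps^\gamma K^{1+r+\delta}L^{s_0}.
\]
Now \eqref{kernel} and \eqref{II} give \eqref{goal}. As $\gamma\le\sigma$, the proof is complete.
\end{proof}

\section{Small divisor and counting estimates}

Put $\zeta_j=a_j^{-2}$. The map $a\mapsto\zeta$ and its inverse preserve null sets. We write $k'=(a_jk_j)_j\in\Z^N$ for the integer coordinates of $k\in\Lambda$.

\begin{proposition}\label{count}
For the tori and exponents $\gamma>0$ of Theorem \ref{upper}{\rm(ii)} and {\rm(iii)}, and for $1\le L\le K$ and $0<h\lesssim L$,
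\[
n_2(h)^{1/2}+n_3(h)^{1/2}\lesssim h^\gamma K^{1+r+\delta-2\gamma}L^{s_0}.
\]
\end{proposition}

The proof rests on the following counts. Part (a) refines the geometric lower bound for three-wave divisors in \cite{CGHJ}.

\begin{lemma}\label{counts}
Let $\tau>0$ and $R=(Lh)^{1/2}$.
\begin{itemize}
\item[(a)] On every torus, $n_2\lesssim L^{N-1}(1+h)$ and $n_3\lesssim KR(1+R)^{N-2}$.
\item[(b)] On a rational torus, $n_2\lesssim hK^{1+\tau}L^{N-2}$, and $n_2=0$ unless $hK\gtrsim1$.
\item[(c)] For almost every $a$, $n_2^2\lesssim hK^{N+\tau}L^{N-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For the points counted by $n_2$, some coordinate of $k+l$ has size $K$. When the other coordinates are fixed, its square lies in an interval of length $O(hK)$. This leaves $O(1+h)$ choices.

For $n_3$, choose $j$ with $|k_j'|\sim K$. The minors $M_i=l_i'k_j'-l_j'k_i'$ are $O(KR)$, and one of them is nonzero. Fix such an $i$ and let $g=\gcd(k_i',k_j')$. Being a nonzero multiple of $g$, the minor $M_i$ takes $O(KR/g)$ values. Each value is attained by $O(1+Lg/K)=O(g)$ pairs $(l_i',l_j')$. Given $l_j'$, each remaining coordinate lies in an interval of length $O(R)$.

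(b) The number $|k+l|^2-|k|^2$ is a nonzero element of a fixed discrete subgroup of $\mathbb R$, and it is $O(hK)$. So it takes $O(hK)$ values. Fix this value and $N-2$ coordinates of $l$. The last two coordinates then give a representation of an integer $O(K^2)$ by a fixed positive binary quadratic form. By the divisor bound there are $O(K^\tau)$ of these.

(c) Consider the pairs $\bx,\by\in\Z^N$ with $|\bx|,|\by|\le K$ and $|\bx-\by|\le L$ for which the vector $D=(\bx_j^2-\by_j^2)_j$ is nonzero. Let $P(\eta)$ be the number of such pairs with $|\zeta\cdot D|\le\eta$. For $0<\beta<1$ let $\Sigma_{K,L}(\zeta)=\sum|\zeta\cdot D|^{-\beta}$, the sum being over all the pairs.

On a compact box, $\int|\zeta\cdot D|^{-\beta}d\zeta\lesssim|D_j|^{-\beta}$ for any $j$ with $D_j\ne0$. Since $D_j=(\bx_j-\by_j)(\bx_j+\by_j)$, summing over the $j$th coordinates gives $O((KL)^{1-\beta})$. The other coordinates can be chosen in $O((KL)^{N-1})$ ways. Thus $\int\Sigma_{K,L}\lesssim(KL)^{N-\beta}$.

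It follows that $\sum_{K\ge L}K^{-\tau'}(KL)^{\beta-N}\Sigma_{K,L}$, summed over dyadic $K,L$, converges almost everywhere for each $\tau'>0$. For such $\zeta$, and simultaneously for all $K,L,\eta$,
\[
P(\eta)\lesssim\eta^\beta(KL)^{N-\beta}K^{\tau'}.
\]
Since $P$ is an integer, $P\le P^{1/\beta}$. Taking $\beta$ close to $1$ and $\tau'$ small, we obtain $P(\eta)\lesssim\eta(KL)^{N-1}K^\tau$.

Now fix $k$, and consider the $n$ points $k+l$ counted by $n_2$, together with $k$ itself. Their mutual distances are $O(L)$, and their squared lengths differ by $O(hK)$. Two of them have $D=0$ only if they differ by changes of signs. So each of the $n$ points has at least $\max\{1,n-2^N\}\gtrsim n$ partners with $D\ne0$, the point $k$ always being one. Hence $n^2\lesssim P(ChK)$, with $K,L$ enlarged by a constant factor. This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
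Since $1\le L\le K$, a bound $n^{1/2}\lesssim h^\gamma K^AL^B$ suffices provided that
\begin{equation}\label{AB}
A+2\gamma\le1+r+\delta,\qquad A+B+2\gamma\le d+2r+\delta .
\end{equation}
We combine Lemma \ref{counts} with the trivial bound $n\lesssim L^N$ and with $R\lesssim L$. We also use that an integer $n\lesssim Y$ satisfies $n\lesssim Y^\beta$ for every $\beta\ge1$. In the table, $\tau$ is small, $\gamma'=\gamma+\tau$ and $Y=hK^{N+\tau}L^{N-1}$. In the last four rows $h\le1$, so that $h^{\gamma'}\le h^\gamma$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\text{case}&\text{bound for }n&(A,B)\\\hline
n_3,\ \gamma\le\frac14&L^{N(1-4\gamma)}(KRL^{N-2})^{4\gamma}&(2\gamma,\ d-3\gamma)\\
n_3,\ \gamma>\frac14,\ R\le1\text{ or }4\gamma\ge N-1&(KR)^{4\gamma}&(2\gamma,\ \gamma)\\
n_3,\ 1<4\gamma<N-1,\ R\ge1&KR^{4\gamma}L^{N-1-4\gamma}&(\frac12,\ d-\frac12-\gamma)\\
n_2,\ h\ge1&L^{N-1}h&(0,\ d-\min\{\gamma,\frac12\})\\\hline
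n_2,\text{ rational},\ \gamma<\frac12&L^{N(1-2\gamma')}(hK^{1+\tau}L^{N-2})^{2\gamma'}&(\gamma'+\tau,\ d-2\gamma')\\
n_2,\text{ rational},\ \gamma\ge\frac12&(hK)^{2\gamma}K^\tau L^{N-2}&(\gamma+\tau,\ d-1)\\
n_2,\text{ a.e. }a,\ \gamma<\frac14&L^{N(1-4\gamma')}Y^{2\gamma'}&(N\gamma'+\tau,\ d-(N+1)\gamma')\\
n_2,\text{ a.e. }a,\ \gamma\ge\frac14&Y^{2\gamma}&(N\gamma+\tau,\ (N-1)\gamma)
\end{array}
\]
In all cases $\gamma\le\gamma_2$, which means
\[
\gamma\le r+\delta,\qquad4\gamma\le1+r+\delta,\qquad5\gamma\le d+2r+\delta .
\]
These inequalities imply \eqref{AB} in the first six rows. In the last two rows we have in addition $(N+2)\gamma<1+r+\delta$ and $(2N+1)\gamma<d+2r+\delta$. So \eqref{AB} holds there for small $\tau$.
\end{proof}

For the lower bounds we need to know that the smallest gaps allowed by Lemma \ref{counts}(c) occur. For $N=2$, stronger results were proved by Blomer, Bourgain, Radziwi\l\l\ and Rudnick \cite{BBRR}. The link with rational approximations having balanced factorizations is theirs.

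\begin{lemma}\label{gaps}
Let $N\in\{2,3\}$ and $\tau>0$. For almost every $\zeta$ there are $C$ and infinitely many $(\bx,\by)\in\Z^N\times\Z^N$, with all $\bx_j\by_j\ne0$, such that
\[
|\bx|\le C|\by|,\qquad\Big|\sum_j\zeta_j\bx_j\by_j\Big|\le C|\by|^{2-2N+\tau}.
\]
\end{lemma}

\begin{proof}
The set of such $\zeta$ is invariant under dilations, and under multiplication of any coordinate by a positive rational. By the Lebesgue density theorem it is null or of full measure. So it suffices to show that its slice $\zeta_N=1$ has positive measure.

Let $\tau'>0$ be small and $X$ large. Let $\mathcal M$ be the set of integers in $[X,8X]$ having a prime factor in $[X^{1/2-\tau'},X^{1/2}]$. An integer in $[X,8X]$ has at most two such factors. By Mertens' theorem, every subinterval of length $X$ therefore contains $\gtrsim X$ elements of $\mathcal M$. Each element of $\mathcal M$ is a product $\bx_j\by_j$ with $\bx_j\le X^{1/2}\le\by_j\le8X^{1/2+\tau'}$.

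It is thus enough to find, for every large $X$, a subset of a fixed bounded set, of measure $\gtrsim1$, on which
\begin{equation}\label{approx}
|\zeta_1q_1+\dots+\zeta_{N-1}q_{N-1}-q_N|\le X^{1-N}\quad\text{for some }q_1,\dots,q_N\in\mathcal M .
\end{equation}
The upper limit of these subsets along $X=2^j$ then has positive measure.

At most $4X^2/G$ vectors of $(\mathcal M\cap[X,2X])^2$ have greatest common divisor larger than $G$. Among the others, each direction occurs at most $G$ times. Taking $G$ to be a large constant, we find a set $S\subset(\mathcal M\cap[X,2X])^2$ of $\sim X^2$ pairwise nonparallel vectors.

If $N=2$, the fractions $q_2/q_1$, $q\in S$, are $\frac14X^{-2}$-separated. The union of their $\frac18X^{-2}$-neighbourhoods is the required set.

If $N=3$ and $q\in S$, let $E_q$ be the set of $(\zeta_1,\zeta_2)\in[1,2]^2$ satisfying \eqref{approx} for some $q_3\in\mathcal M$. For fixed $\zeta_1$, the number $\zeta_1q_1+\zeta_2q_2$ sweeps out a subinterval of $[2X,8X]$ of length at least $X$. Hence $|E_q|\sim X^{-2}$. For distinct $q,\tilde q\in S$, the two linear forms are independent and uniformly distributed modulo $1$. So $|E_q\cap E_{\tilde q}|\le4X^{-4}$. By the Cauchy--Schwarz inequality,
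\[
\Big|\bigcup_qE_q\Big|\ge\Big(\sum_q|E_q|\Big)^2\Big/\sum_{q,\tilde q}|E_q\cap E_{\tilde q}|\gtrsim1 .\qedhere
\]
\end{proof}

\section{A priori estimate for \eqref{NSC}}

We prove Proposition \ref{apriori} by the energy method of Danchin \cite{D01}. Let $\chi=\eps\nabla\rho$, so that $U^\sharp=(U,\chi)$. Then
\begin{align*}
(\partial_t+u\cdot\nabla)U+\eps^{-1}\cA U-\cD U&=\cN+u\cdot\nabla U,\\
(\partial_t+u\cdot\nabla)\chi+\rho^\circ\nabla\dv u&=-(\nabla u)\chi-\chi\dv u-\eps\rho\nabla\dv u .
\end{align*}
Since $\eps\|U\|_{B^d}\le c_0$, Lemma \ref{tools} bounds the $B^\phi$ norms of $\cN$ and of both right-hand sides by a constant times
\begin{equation}\label{nl}
\|\nabla U\|_{B^d}\|U^\sharp\|_{B^\phi}+\eps\|U\|_{B^d}\|\nabla^2v\|_{B^\phi}+\eps\|\nabla v\|_{B^d}\|\nabla v\|_{B^\phi}.
\end{equation}
By interpolation, $\|\nabla v\|_{L^2B^\phi}\lesssim\|U\|_{X^\phi}$ for every weight. So the time integral of the last two terms is $O(\eps\|U\|_{X^d}\|U\|_{X^\phi})$. This proves the estimate for $\cN$.

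Apply $\Delta_K$ to the two equations. Let $F_K$ collect the right-hand sides and the commutators $[\Delta_K,u\cdot\nabla]U^\sharp$. By Lemma \ref{tools}, $\sum_K\phi_K\|F_K\|_{L^2}$ is also controlled by \eqref{nl}. For a small fixed $\beta>0$, set
\[
E_K=\|U_K\|_{\mathbb H}^2+\beta\Big(\frac{\mu_1}{2\rho^\circ}\|\chi_K\|_{L^2}^2+\langle\chi_K,u_K\rangle\Big)\sim\|U_K^\sharp\|_{L^2}^2 .
\]
The linear terms contribute at most $-c_2\|\nabla v_K\|_{L^2}^2$ to the derivative of $\|U_K\|_{\mathbb H}^2$, for some $c_2>0$. In the derivative of the bracket, the two terms $\pm\mu_1\langle\chi_K,\nabla\dv u_K\rangle$ cancel. The remaining linear contribution is
\[
\rho^\circ\|\dv u_K\|_{L^2}^2-\frac{p_\rho}{\rho^\circ}\|\nabla\rho_K\|_{L^2}^2-\frac{p_\theta}{\rho^\circ}\langle\nabla\rho_K,\nabla\theta_K\rangle .
\]
Since $E_K$ is a quadratic form in $U_K^\sharp$ with constant coefficients, convection contributes $O(\|\dv u\|_{L^\infty}E_K)$. Also $\|\nabla U_K\|_{L^2}^2\gtrsim\min\{K,\eps^{-1}\}^2E_K$. For small $\beta$ we obtain
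\[
\frac d{dt}E_K+c_3\min\{K,\eps^{-1}\}^2E_K\lesssim\|\dv u\|_{L^\infty}E_K+\|F_K\|_{L^2}E_K^{1/2}.
\]
This controls the first two terms of the block $K$ in the norm of $X^\phi$. It also controls the third if $K\le1/\eps$.

If $K>1/\eps$, consider the parabolic system for $v_K$ alone. Its coupling terms of order $\eps^{-1}$ are skew-adjoint. Its additional source is a multiple of $\eps^{-1}\nabla\rho_K=\eps^{-2}\chi_K$, which has just been bounded in $L^1L^2$. The energy estimate then controls $K^2\|v_K\|_{L^1L^2}$.

Finally, $\partial_t\bar U=\overline{\cN}$. Summing over $K$ and writing $X(t)$ for the norm of $U$ in $X^\phi$ on $[0,t]$, we get
\[
X(t)\le C\|U_{in}^\sharp\|_{B^\phi}+C\int_0^t\|\nabla U\|_{B^d}X\,dt'+Cc_0X(t).
\]
For small $c_0$, Gronwall's lemma gives the claimed bound.

Local existence and uniqueness follow by the standard iteration \cite{D01b}, in which the convecting velocity and the right-hand side of the equation for $U$ are frozen. For fixed $\eps$ we have $\|\nabla U\|_{L^1(0,t;B^d)}\le C_\eps t^{1/2}\|U\|_{X^d}$. If $c_1$ is small and $t\le t(\eps)$, the linear estimate above therefore bounds the iterates in $X^d$. The same estimate in $X^{d-1}$ makes their differences contract, since each source term carries a factor $C_\eps t^{1/2}$ or $\eps\|U\|_{X^d}$. The one extra derivative available in $X^d$ compensates for the loss in the convection term. \qed

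\section{About the limit system}

We prove Proposition \ref{limit}, following Masmoudi \cite{M} and Danchin \cite{D02}. By \eqref{bil} and \eqref{heat}, system \eqref{LS} is locally well posed in $F^d$. By \eqref{tame} and Gronwall's lemma, the solution continues and satisfies the weighted bounds as long as $\|W\|_{L^1B^{d+1}}$ stays bounded. So we only need a bound in $F^d$. For $\omega$ it follows from (H2) and \eqref{tame}. For $\vartheta$ it then follows from \eqref{gron}.

Three acoustic modes resonate only if their frequencies are collinear and they propagate in the same direction. Thus $V$ is an orthogonal sum of real plane waves $(\rho^\circ,c\xi,b)\,\pi_\xi(\xi\cdot x)$, $|\xi|=1$, and $\bQ(V,V)$ acts on each of them by \eqref{burgers}. In particular $\langle\bQ(V,V),V\rangle_{\mathbb H}=0$. Young's convolution inequality gives
\[
\|\bQ(\cU,V)\|_{L^2}\lesssim\|\cU\|_{B^{d+1}}\|V\|_{L^2}+\|\cU\|_{B^d}\|\nabla V\|_{L^2}.
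\]
Hence $V$ is bounded in $L^\infty L^2\cap L^2H^1$.

On each line through the origin, the $\ell^1$ norm of $\hat V$ is $O(\|V\|_{H^1})$, uniformly in the line. Apply Young's inequality on each line and sum the squares. This gives
\[
\|\Delta_K\bQ(V,V)\|_{L^2}\lesssim K\|V\|_{H^1}\sum_{K'\gtrsim K}\|V_{K'}\|_{L^2},
\]
so that $\|\bQ(V,V)\|_{B^{d-1}}\lesssim\|V\|_{H^1}\|V\|_{B^d}$. Since $\|V\|_{H^1}^2$ is integrable in time, the argument leading to \eqref{gron} bounds $V$ in $F^d$. \qed

\section{Optimality of the rates}

This section proves Theorem \ref{lower}. The data are small and $T=\infty$. The letters $K$ and $L$ now denote lengths of frequencies, and need not be dyadic. Families of data are defined along a sequence of values of $\eps$, and set to zero elsewhere.

\subsection{The frequency $1/\eps$}\label{sec:hf}
Let $K\in a_1^{-1}\mathbb N$, $\eps=1/K$, and $U_{in}=\alpha K^{-s_0}(\cos Kx_1,0,0)$. Then $\|U_{in}\|_{r,\eps}\sim\alpha$. The nonlinear terms of \eqref{NSC} and \eqref{LS} are $O(\alpha^2)$ in $L^1B^{s_0}$, and both linear flows are contractions on each Fourier mode. So the coefficient of $\ee^{\ii Kx_1}$ in $z^\eps(\eps^2t)$ is
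\[
\tfrac12\alpha K^{-s_0}\,\cP^\perp\big(\ee^{t(\cD-\cA)}-\ee^{t(\bD-\cA)}\big)(1,0,0)+O(\alpha^2K^{-s_0}),
\]
where the symbols are evaluated at the unit vector of the first axis. Since $\cD(1,0,0)=0$, the vector in the main term equals $t\bar\mu\,\cP^\perp(1,0,0)+O(t^2)$. It is nonzero for small $t>0$. Fixing $t$ and then a small $\alpha$, we obtain
\[
\|z^\eps\|_{G^{d-\delta}}\gtrsim\eps^{r+\delta}.
\]
This proves part (i) when $\gamma_\nu=r+\delta$. If $p_\theta\ne0$, then $\cP(1,0,0)\ne0$, and the same example gives $\|w^\eps\|_{G^{d-\delta}}\gtrsim\eps^{r+\delta}$.

\subsection{Reduction to a quadratic form}
For mean-free vector fields $f,g$ put
\[
\mathcal T_t(f,g)=\cS\big(\ee^{t'\bD}(0,f,0),\ee^{t'\bD}(0,g,0)\big)\big|_{t'=t}.
\]
We write $\|\cdot\|_*$ for the norm of $B^{d-1-\delta}_\infty$.

\begin{lemma}\label{reduce}
Let $U_{in}=(0,u,0)$ with $\alpha=\|U_{in}\|_{r,\eps}\le\alpha_0$. Let $0<t\le1$ and $\sigma'<\sigma$. Take $\gamma=0$ on an arbitrary torus, or $\gamma<\gamma_\nu$ on the tori of Theorem \ref{upper}{\rm(ii)} and {\rm(iii)}. Then
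\[
\|\mathcal T_t(u,u)\|_*\lesssim\|z^\eps\|_{G^{d-\delta}}+\eps^{\sigma'}+\alpha^3t^{r/2}\eps^\gamma .
\]
\end{lemma}

\begin{proof}
We rewrite \eqref{Z} as
\[
\cS(W,W)=-Z-\cI\cQ^\eps(Z,W^\eps+W)+\mathcal R .
\]
By the $B^s_\infty$ form of \eqref{bil}, the norm $\|\cdot\|_*$ of the right-hand side is at most $C\|Z\|_{G^{d-\delta}}+C\eps^{\sigma'}$. Moreover $\|Z\|_{G^{d-\delta}}\lesssim\|z^\eps\|_{G^{d-\delta}}+\eps^{\sigma'}$, by Theorem \ref{upper}(i).

On $[0,t]$, interpolation gives $\|W\|_{L^1B^{d+1}}\lesssim t^{r/2}\|W\|_{Y^{s_0}}\lesssim t^{r/2}\alpha$. By \eqref{tame} and \eqref{heat}, the solution $W$ differs from $\ee^{t'\bD}U_{in}$ by $O(\alpha^2t^{r/2})$ in $Y^{s_0}$ on this interval. Proposition \ref{avg} then yields
\[
\|\cS(W,W)(t)-\mathcal T_t(u,u)\|_*\lesssim\alpha^3t^{r/2}\eps^\gamma .
\]
If $N=2$ and $\delta=1$, we use the upper bounds with a slightly smaller $\delta$.
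\end{proof}

\subsection{Near resonant pairs}
A \emph{test sequence} is a sequence of pairs $k,l\in\Lambda\setminus\{0\}$, with $m=k+l$ and $L=|l|\le K=|k|\to\infty$, of one of the following two kinds.
\begin{itemize}
\item Two-wave: $L\le K/10$, and $\Omega=c(|m|-|k|)$ is nonzero and tends to $0$.
\item Three-wave: $\Gamma\ne0$, the angle between $k$ and $l$ tends to $0$, and $\Omega=c(|m|-|k|-|l|)$ is nonzero and tends to $0$.
\end{itemize}
Along a test sequence we set $\eps=|\Omega|/K^2$ and $t=K^{-2}$.

\begin{lemma}\label{test}
Along a test sequence there are real fields $f,g$ with $\|(0,f,0)\|_{r,\eps}+\|(0,g,0)\|_{r,\eps}\lesssim1$ such that, for large $K$,
\[
\|\mathcal T_t(f,g)\|_*\gtrsim K^{-1-r-\delta}L^{-s_0}.
\]
\end{lemma}

\begin{proof}
Take $f=K^{-s_0}\frac k{|k|}\cos(k\cdot x)$ and $g=L^{-s_0}\eta\cos(l\cdot x)$, with a unit vector $\eta$ chosen as follows. The norm bounds hold because $\eps K\le1$.

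In the two-wave case, $|2k\cdot l+L^2|=o(K)$. So there is $\eta\perp l$ with $\eta\cdot k\ge K/2$. By the definition of $\cQ$, the coefficient of $H_m^+$ in $\cQ(H_k^+,(0,\eta,0)\ee^{\ii l\cdot x})$ is
\[
\frac\ii4(\eta\cdot k)\Big(1+\frac{k\cdot(m+l)}{|k||m|}\Big).
\]
In the three-wave case take $\eta=l/|l|$. By \eqref{QVV} and \eqref{burgers}, the coefficient of $H_m^+$ in $\cQ(H_k^+,H_l^+)$ is $\ii|m|(\Gamma/(4c)+o(1))$. In both cases the coefficient has modulus $\sim K$.

We have $(0,k/|k|,0)\ee^{\ii k\cdot x}=(H_k^+-H_k^-)/(2c)$, and similarly for $l$. So the coefficient of $H_m^+$ in $\mathcal T_t(f,g)$ is a sum of two or four terms
\[
(KL)^{-s_0}\,q\int_0^t\ee^{\ii t'\Omega'/\eps}\psi(t')\,dt',\qquad|q|\lesssim K,
\]
where $\psi$ is a real exponential with $\psi\sim1$ on $[0,t]$. One term has $\Omega'=\Omega$ and $|q|\sim K$. Its phase stays in $[-1,1]$, so its integral has modulus $\gtrsim K^{-2}$. The other terms have $|\Omega'|\gtrsim1$, so their integrals are $O(\eps)=o(K^{-2})$. Multiplying by $K^{d-1-\delta}$ gives the lemma.
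\end{proof}

We now construct test sequences. For $\bx,\by\in\Z^N$ take $k'=\by-\bx$ and $l'=2\bx$. Then
\[
|m|^2-|k|^2=4\sum_j\zeta_j\bx_j\by_j .
\]
For almost every $a$ the $\zeta_j$ are rationally independent. This number then vanishes only if all $\bx_j\by_j$ do.

\begin{enumerate}
\item By the Khintchine--Groshev theorem \cite{Sp}, for almost every $\zeta$ the inequality $|\zeta\cdot\by|\le|\by|^{1-N}/\log|\by|$ has infinitely many integer solutions. With $\bx=(1,\dots,1)$ we get a two-wave sequence with $L\sim1$ and $\eps=o(K^{-N-2})$.
\item For $N\in\{2,3\}$ and almost every $\zeta$, use Lemma \ref{gaps} and multiply $\by$ by a large fixed integer. We get a two-wave sequence with $\eps\lesssim K^{-2N-1+\tau}$.
\item If $\Gamma\ne0$, take $l'=(1,0,\dots,0)$ and $k'=(n,1,0,\dots,0)$, with $n\to\infty$. By Heron's formula, this is a three-wave sequence with $L\sim1$ and $\eps\sim K^{-4}$.
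\item If $\Gamma\ne0$, take $l'=(n,1,0,\dots,0)$ and $k'=(n+1,1,0,\dots,0)$. This is a three-wave sequence with $\eps\sim K^{-5}$.
\end{enumerate}
The lower bound of Lemma \ref{test} is of order $K^{-1-r-\delta}$ in (1) and (3). It is at least $K^{-d-2r-\delta}$ in (2) and (4). These give the second and third entries of \eqref{gamma}. If $N\ge4$, the third entry of $\gamma_N$ is never smaller than the second, because $(2N-2)\delta\le N^2-2N-2+6r$. So (2) is needed only for $N\le3$.

\subsection{Proof of Theorem \ref{lower}}
(i) By Section \ref{sec:hf} we may assume $\gamma_\nu<r+\delta$, and then $\gamma_\nu<\sigma$. Let $\tau>0$ be small. One of the sequences above satisfies $\|\mathcal T_t(f,g)\|_*\gtrsim\eps^{\gamma_\nu+\tau}$. Take $u=\eps^{3\tau}(f\pm g)$. By polarization, $\|\mathcal T_t(u,u)\|_*\gtrsim\eps^{\gamma_\nu+7\tau}$ for one choice of sign. Lemma \ref{reduce}, with $\gamma=\gamma_\nu-\tau$ and $\sigma'=\gamma_\nu+8\tau<\sigma$, gives
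\[
\eps^{\gamma_\nu+7\tau}\lesssim\|z^\eps\|_{G^{d-\delta}}+\eps^{\gamma_\nu+8\tau}.
\]
Since $\tau$ is arbitrary, (i) follows.

(ii) Let $r=1$, so that $\gamma_\nu=(2+\delta)/(\nu+2)$, $\sigma=1$ and $\|(0,u,0)\|_{1,\eps}\sim\|u\|_{B^d}$. For almost every $a$, use sequence (1) and put $\gamma'=\gamma_N$. On a rational torus, use sequence (3) and take any $\gamma'>\gamma_2$. Index the sequence by $n$, and set $\beta_n=\max\{\eps_n^{\gamma'},K_n^{-5/2-\delta}\}$. In both cases $\beta_n^{-1}K_n^{-2-\delta}\to\infty$.

By Lemma \ref{test}, the norms of the bounded symmetric bilinear maps $\beta_n^{-1}\mathcal T_{t_n}$ on the mean-free fields of $B^d$ tend to infinity. By polarization, none of the closed sets
\[
\{u:\ \sup_n\beta_n^{-1}\|\mathcal T_{t_n}(u,u)\|_*\le j\},\qquad j\in\mathbb N,
\]
contains a ball. By Baire's theorem, the supremum is infinite for a dense set of $u$.

Fix a small such $u$, and apply Lemma \ref{reduce} with $\sigma'$ close to $1$ and $\gamma$ close to $\gamma_\nu$. Since $\eps_n\lesssim K_n^{-\nu-2}$, both $\eps_n^{\sigma'}$ and $K_n^{-1}\eps_n^\gamma$ are $O(K_n^{-5/2-\delta})$. Hence $\beta_n^{-1}\|z^{\eps_n}\|_{G^{d-\delta}}$ is unbounded. As $\beta_n\ge\eps_n^{\gamma'}$, the exponent $\gamma'$ fails for this fixed datum.

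(iii) With $\bx=(1,\dots,1)$, the hypothesis gives a two-wave sequence with $L\sim1$ and $\log(1/\eps)/\log K\to\infty$. Take $u=K^{-4}(f\pm g)$, and apply Lemma \ref{reduce} with $\gamma=0$ and $\sigma'=\sigma/2$. Since $1+r+\delta\le3$, for one choice of sign
\[
K^{-11}\lesssim\|z^\eps\|_{G^{d-\delta}}+\eps^{\sigma/2}+K^{-12}.
\]
Thus $\|z^\eps\|_{G^{d-\delta}}\gtrsim K^{-11}=\eps^{o(1)}$. \qed

\end{document}
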